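\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\diam}{\operatorname{diam}}

\title{A pathwise proof of the dichotomy for the spectral heat content of L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lee and Park determined the small-time behavior of the spectral heat content of a bounded $C^{1,1}$ open set for a class of symmetric L\'evy processes, and found two regimes according to the variation of the paths. We give a short proof of their theorem. We freeze the path and compute, by Taylor's formula, the volume of the set of starting points from which it leaves the domain. No heat kernel estimate or potential theory is needed. The proof also gives an error term $O(t)$ in the unbounded variation case. A small modification extends both limits to all symmetric L\'evy processes and bounded Lipschitz open sets.
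\end{abstract}

\section{Introduction}

Give a bounded open set $D\subset\R^d$ temperature one, and hold its complement at temperature zero. If heat is carried by a L\'evy process $X$, the amount left in $D$ at time $t$ is the spectral heat content $Q^X_D(t)$. The leading term of the heat loss $|D|-Q_D^X(t)$ as $t\to0$ was found for Brownian motion in \cite{BD}, for isotropic stable processes in \cite{PS}, and for isotropic processes with a regularly varying exponent in \cite{KP}. Processes of bounded variation were studied in \cite{GPS}. Lee and Park \cite[Theorem 2.1]{LP} then obtained a dichotomy that does not require isotropy. If the paths have unbounded variation, the heat loss is asymptotic to the boundary integral of the expected truncated supremum of $X$ in the normal direction. Otherwise it is asymptotic to $t$ times a nonlocal perimeter.

This paper gives an elementary proof of the whole of that theorem, which is restated as Theorem \ref{thm:main}. The method also reaches processes and sets outside the hypotheses of \cite{LP}. Here is an instance, verified in Section \ref{s:examples}.

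\begin{example}\label{ex:stable}
Let the coordinates of $X$ be independent copies of a symmetric $\alpha$-stable process $Y$ with $1<\alpha<2$. Let $D$ be a bounded Lipschitz open set with outer unit normal $\nu$ and surface measure $S$. Then
\[
\lim_{t\to0}\frac{|D|-Q_D^X(t)}{t^{1/\alpha}}
=\E\Big[\sup_{s\le1}Y_s\Big]\int_{\partial D}\|\nu(y)\|_{\ell^\alpha}\,S(\mathrm{d}y).
\]
\end{example}

We compare our argument with the two closest ones. Lee and Park fix the starting point and estimate its exit probability. For unbounded variation, they prove a near-diagonal lower bound for the Dirichlet heat kernel, deduce exit estimates for $X$ and its projections, compare $D$ with half-spaces and with inner and outer balls, and integrate over parallel surfaces. For bounded variation, they use a theorem of Sztonyk \cite{Sz} to show that $X$ does not exit through $\partial D$, and then apply \cite{GPS}. Sarkar \cite{Sar} later found a more geometric approach for isotropic processes, which need not be Markov. He expands $\int\E_x[\inf_{s\le t}f(X_s)]\ud x$ for smooth $f$ by Taylor's formula. He then obtains a lower bound for the heat loss by mollification, and an upper bound from a $C^{1,1}$ defining function of $D$. For L\'evy processes this recovers the isotropic case of the first regime, with the fact that the main term dominates $t$ taken from \cite{LP}.

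We fix the path instead of the starting point. The heat loss is the expected volume of the set of starting points from which the path leaves $D$. In a boundary chart, this set meets each vertical line in an interval whose length can be written down exactly. One Taylor expansion of that length gives the upper and lower bounds together, with an error quadratic in the size of the path (Lemma \ref{l:geom}). Doob's inequality shows that the mean error is $O(t)$ (Lemma \ref{l:doob}). If the paths have unbounded variation, the main term dominates $t$ by Fatou's lemma (Lemma \ref{l:var}). If they have bounded variation, we compare the path with a single jump.

Several ingredients have precedents. Writing an integrated hitting probability as an expected volume is classical for the Wiener sausage; see Spitzer \cite{Sp}. Expanding to first order in the path is also the idea of \cite{Sar}. Lemma \ref{l:geom} is a version of the first-order formula of Kiderlen and Rataj \cite{KR1,KR2} for the volume of a set dilated by $rK$, with $K$ fixed and $r\to0$. We need an error bound that is uniform in $K$, and we prove it directly. Lemma \ref{l:doob} is a form of Pruitt's estimate \cite{Pr}, and the expression \eqref{e:per} for the nonlocal perimeter appears in \cite{GPS}. None of the results of these papers is used in our proofs.

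Section \ref{s:prelim} contains the assumptions and the theorem, Section \ref{s:proofs} the proof, and Section \ref{s:examples} the extension to Lipschitz sets. Throughout, $c$ is a positive constant that depends only on $D$ and $X$ and may change from line to line. We write $|\cdot|$ for both Lebesgue measure and the Euclidean norm, $B(p,r)$ for an open ball, and $B_r=\{z:|z|\le r\}$.

\section{Preliminaries}\label{s:prelim}

Let $X$ be a symmetric L\'evy process in $\R^d$, $d\ge2$, with c\`adl\`ag paths and $X_0=0$. Its characteristic exponent is
\[
\Psi(\xi)=\la\xi,A\xi\ra+\int_{\R^d}\big(1-\cos\la\xi,z\ra\big)J(\mathrm{d}z),
\]
where $A$ is nonnegative definite and $J$ is a symmetric measure on $\R^d\setminus\{0\}$ with $\int(|z|^2\wedge1)J(\mathrm{d}z)<\infty$. We use two textbook facts.

\begin{itemize}
\item[(F1)] \emph{The L\'evy--It\^o decomposition} \cite[Theorems 19.2 and 19.3]{Sato}. The jumps $(s,\Delta X_s)$ form a Poisson point process with intensity $\mathrm{d}s\,J(\mathrm{d}z)$. Removing the jumps longer than $1$ leaves a process $Z$ which, by symmetry, is a martingale, and
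\[
\E|Z_t|^2=t\Big(2\operatorname{tr}A+\int_{B_1}|z|^2J(\mathrm{d}z)\Big).
\]
If $A=0$ and $\int_{B_1}|z|J(\mathrm{d}z)<\infty$, then $X_t=\sum_{s\le t}\Delta X_s$, since symmetry excludes a drift.

\item[(F2)] \emph{The variation criterion} \cite[Theorem 21.9]{Sato}, valid in every dimension. If $A=0$ and $\int_{B_1}|z|J(\mathrm{d}z)<\infty$, the paths a.s.\ have finite variation on every $[0,t]$. Otherwise they a.s.\ have infinite variation on every $[0,t]$ with $t>0$. We say that $X$ has \emph{bounded} or \emph{unbounded variation} accordingly.
\end{itemize}

The standing hypothesis of \cite{LP} is the following.

\begin{itemize}
\item[\textbf{(A)}] The matrix $A$ is zero or nondegenerate, and $J(\mathrm{d}z)=J(z)\ud z$. For some $R_0>0$, $C_1,C_2>0$ and an increasing function $\psi>0$,
\begin{equation}\label{e:J}
\frac{C_1}{|z|^d\psi(|z|)}\le J(z)\le\frac{C_2}{|z|^d\psi(|z|)},\qquad 0<|z|\le R_0 .
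\end{equation}
In addition, $\psi(r')/\psi(r)\ge C_\psi(r'/r)^\alpha$ for $0<r\le r'<R_0$, with some $\alpha\in(0,2]$ and $C_\psi\in(0,1]$.
\end{itemize}
Decreasing $R_0$ if necessary, we assume that $R_0\le1$.

Let $D$ be a nonempty bounded $C^{1,1}$ open set. Thus there are $R,\Lambda>0$ with the following property. Each $p\in\partial D$ is the origin of an orthonormal coordinate system $x=(u,x_d)\in\R^{d-1}\times\R$ in which
\begin{equation}\label{e:chart}
D\cap B(p,R)=\{(u,x_d):x_d>\phi(u)\}\cap B(p,R),
\end{equation}
for a function $\phi\in C^1(\R^{d-1})$ with $\Lambda$-Lipschitz gradient. Let $S$ be the surface measure on $\partial D$ and $\nu(y)$ the outer unit normal at $y$. The spectral heat content and the perimeter of $D$ relative to $X$ are
\[
Q_D^X(t)=\int_D\P(\tau_x>t)\ud x,\qquad
\Per_X(D)=\int_DJ(D^c-x)\ud x,
\]
where $\tau_x=\inf\{s>0:x+X_s\notin D\}$. When $J$ has a density, $\Per_X(D)=\int_D\int_{D^c}J(y-x)\ud y\ud x$. For a unit vector $\nu$, put $X^\nu_t=\la X_t,\nu\ra$ and $\overline{X^\nu}_t=\sup_{0\le s\le t}X^\nu_s$. Finally, let
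\[
m(t)=\int_{\partial D}\E\big[\overline{X^{\nu(y)}}_t\wedge1\big]\,S(\mathrm{d}y).
\]

\begin{thm}[Lee and Park \cite{LP}]\label{thm:main}
Let $D$ be a bounded $C^{1,1}$ open set, and let $X$ be a symmetric L\'evy process satisfying \textbf{(A)}.
\begin{enumerate}
\item[\rm(1)] If $X$ has unbounded variation, then
\[
\lim_{t\to0}\frac{|D|-Q_D^X(t)}{m(t)}=1 .
\]
Moreover, $t=o\big(\E[\overline{X^{\nu(y)}}_t\wedge1]\big)$ as $t\to0$, for every $y\in\partial D$.
\item[\rm(2)] If $X$ has bounded variation, then
\[
\lim_{t\to0}\frac{|D|-Q_D^X(t)}{t}=\Per_X(D)<\infty .
\]
\end{enumerate}
\end{thm}

\begin{remark}
The proof gives the quantitative estimate
\begin{equation}\label{e:Ot}
\big|\,|D|-Q_D^X(t)-m(t)\big|\le ct,\qquad t>0 .
\end{equation}
Neither \eqref{e:Ot} nor part (2) uses \textbf{(A)}. That condition serves only to check that every projection $X^\nu$ has unbounded variation when $X$ does. The scaling condition on $\psi$ is never used.
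\end{remark}

\section{Proofs of Main Results}\label{s:proofs}

For a bounded Borel set $K\subset\R^d$ containing $0$, define
\[
\rho(K)=\sup_{z\in K}|z|,\qquad h_K(v)=\sup_{z\in K}\la z,v\ra,\qquad
\cE(K)=\{x\in D:\ x+z\notin D\text{ for some }z\in K\}.
\]
The set $\cE(K)$ is a projection of a Borel set, so it is Lebesgue measurable. We shall compare
\[
V(K)=|\cE(K)|\qquad\text{and}\qquad W(K)=\int_{\partial D}\big(h_K(\nu(y))\wedge1\big)\,S(\mathrm{d}y).
\]

Let $K_t=\{X_s:0\le s\le t\}$ be the range of the path. Since $D^c$ is closed and $X$ is right-continuous, a point $x\in D$ satisfies $\tau_x\le t$ exactly when $x\in\cE(K_t)$. Also, $h_{K_t}(\nu)=\overline{X^\nu}_t$. By Fubini's theorem,
\begin{equation}\label{e:fubini}
|D|-Q_D^X(t)=\E[V(K_t)],\qquad m(t)=\E[W(K_t)].
\end{equation}

Our first lemma is deterministic.

\begin{lem}\label{l:geom}
There is a constant $c=c(D)$ such that, for every $K$ as above,
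\[
|V(K)-W(K)|\le c\,\big(\rho(K)^2\wedge1\big).
\]
\end{lem}

\begin{proof}
Cover $\partial D$ by finitely many balls $B(p_i,R/2)$ with $p_i\in\partial D$. Choose $r_0\in(0,1\wedge\frac R2)$ and functions $\chi_i\in C_c^\infty(B(p_i,R/2))$ such that $\sum_i\chi_i=1$ at all points within distance $r_0$ of $\partial D$.

Write $\rho=\rho(K)$. Since $V\le|D|$ and $W\le S(\partial D)$, we may assume that $\rho\le r_0$. Then $h_K(\nu)\le1$, and $\cE(K)$ lies within distance $r_0$ of $\partial D$. It therefore suffices to prove, for each $\chi=\chi_i$, that
\begin{equation}\label{e:local}
\int_{\cE(K)}\chi\ud x=\int_{\partial D}\chi\,h_K(\nu)\ud S+O(\rho^2).
\end{equation}
Here and below, the implied constants do not depend on $K$.

Use the coordinates \eqref{e:chart} at $p=p_i$, and write $z=(\tilde z,z_d)$. For $|u|<R/2$, put
\[
y(u)=(u,\phi(u)),\qquad n(u)=(\nabla\phi(u),-1),\qquad
\ell(u)=\sup_{z\in K}\big(\phi(u+\tilde z)-\phi(u)-z_d\big).
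\]
We have $0\le\ell(u)\le c\rho$, because $0\in K$ and $\phi$ is Lipschitz on $\{|u|\le R\}$. Taylor's formula gives
\begin{equation}\label{e:taylor}
|\ell(u)-h_K(n(u))|\le\Lambda\rho^2 .
\end{equation}

Let $x=y(u)+re_d$ lie in the support of $\chi$, and let $z\in K$. Both $x$ and $x+z$ belong to $B(p,R)$. Hence $x\in D$ if and only if $r>0$, and $x+z\notin D$ if and only if $r\le\phi(u+\tilde z)-\phi(u)-z_d$. So, apart from the endpoint $r=\ell(u)$, the condition $x\in\cE(K)$ means $0<r<\ell(u)$. Since $\chi$ is Lipschitz, Fubini's theorem and \eqref{e:taylor} yield
\[
\int_{\cE(K)}\chi\ud x
=\int_{|u|<R/2}\int_0^{\ell(u)}\chi(y(u)+re_d)\ud r\ud u
=\int_{|u|<R/2}\chi(y(u))\,h_K(n(u))\ud u+O(\rho^2).
\]
On the graph, $\nu=n/|n|$ and $\mathrm{d}S=|n|\ud u$. As $h_K(n)=|n|\,h_K(\nu)$, this is \eqref{e:local}.
\end{proof}

The next lemma bounds the mean of the error.

\begin{lem}\label{l:doob}
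We have $\E[\rho(K_t)^2\wedge1]\le ct$ for all $t>0$.
\end{lem}

\begin{proof}
The process $X$ agrees on $[0,t]$ with the martingale $Z$ of (F1), unless it makes a jump longer than $1$. Such a jump has probability at most $tJ(B_1^c)$. By Doob's inequality,
\[
\E[\rho(K_t)^2\wedge1]\le tJ(B_1^c)+\E\Big[\sup_{s\le t}|Z_s|^2\Big]\le tJ(B_1^c)+4\,\E|Z_t|^2\le ct. \qedhere
\]
\end{proof}

The last lemma shows how unbounded variation enters.

\begin{lem}\label{l:var}
If $Y$ is a L\'evy process of unbounded variation, in any dimension, then $t^{-1}\E[|Y_t|\wedge1]\to\infty$ as $t\to0$.
\end{lem}

\begin{proof}
For $0<t<1$, let $n=\lceil1/t\rceil\le2/t$ and $v_t=\sum_{k=1}^n|Y_{kt}-Y_{(k-1)t}|$. This is the variation on $[0,1]$ of the step function $s\mapsto Y_{t\lceil s/t\rceil}$. By right-continuity, these step functions converge pointwise to $Y$ as $t\to0$. Variation is lower semicontinuous under pointwise convergence, so $v_t\to\infty$ a.s.

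Each term of $v_t$ is at most $b=1+2\sup_{s\le2}|Y_s|$, and $a\wedge1\ge a/b$ for $0\le a\le b$. By stationarity of increments and Fatou's lemma,
\[
\frac2t\,\E[|Y_t|\wedge1]\ge\E\Big[\sum_{k=1}^n\big(|Y_{kt}-Y_{(k-1)t}|\wedge1\big)\Big]\ge\E[v_t/b]\longrightarrow\infty. \qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
(1) Estimate \eqref{e:Ot} follows at once from \eqref{e:fubini} and Lemmas \ref{l:geom} and \ref{l:doob}. It remains to show that the main term dominates $t$.

Fix a unit vector $\nu$. The process $X^\nu$ has Gaussian coefficient $\la\nu,A\nu\ra$, and its L\'evy measure is the image of $J$ under $z\mapsto\la z,\nu\ra$. If $A\ne0$, then $\la\nu,A\nu\ra>0$ by \textbf{(A)}. If $A=0$, then \eqref{e:J}, polar coordinates and (F2) give
\[
\int_{B_{R_0}}|\la z,\nu\ra|\,J(\mathrm{d}z)\ge c\int_0^{R_0}\frac{\mathrm{d}r}{\psi(r)}\ge c\int_{B_{R_0}}|z|\,J(\mathrm{d}z)=\infty .
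\]
In both cases $X^\nu$ has unbounded variation, by (F2). Symmetry and Lemma \ref{l:var} now show that
\[
\frac1t\,\E\big[\overline{X^\nu}_t\wedge1\big]\ge\frac1t\,\E\big[(X^\nu_t)^+\wedge1\big]=\frac1{2t}\,\E\big[|X^\nu_t|\wedge1\big]\longrightarrow\infty .
\]
This is the second assertion of (1). Fatou's lemma on $\partial D$ gives $m(t)/t\to\infty$, and dividing \eqref{e:Ot} by $m(t)$ proves the first assertion.

\medskip
(2) Lemma \ref{l:geom} with $K=B_r$ provides a constant $c_1$ such that
\begin{equation}\label{e:strip}
V(B_r)\le c_1r,\qquad r\ge0 .
\end{equation}
Let $g(z)=V(\{0,z\})=|\{x\in D:x+z\notin D\}|$. Then $g(z)\le|D|\wedge c_1|z|$, so Tonelli's theorem and (F2) give
\begin{equation}\label{e:per}
\Per_X(D)=\int_{\R^d}g(z)\,J(\mathrm{d}z)<\infty .
\end{equation}

Fix $t,\eps>0$, and call a jump \emph{large} if it is longer than $\eps$. Let $N$ be the number of large jumps in $[0,t]$, and let $G$ be the sum of $g(\Delta X_s)$ over them. Let $\sigma$ be the total length of the other jumps in $[0,t]$. We claim that
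\begin{equation}\label{e:onejump}
|V(K_t)-G|\le2c_1\sigma+|D|\,N(N-1).
\end{equation}

If $N\ge2$, this holds because $V(K_t)$ and $G$ both lie in $[0,N|D|]$. If $N\le1$, let $z$ be the large jump, with $z=0$ if there is none, so that $G=g(z)$. By (F1), $X$ is the sum of its jumps. Hence every point of $K_t$ is within distance $\sigma$ of $0$ or of $z$, and $|X_t-z|\le\sigma$. Let $T=\cE(B_\sigma)$, the set of points of $D$ within distance $\sigma$ of $D^c$.
\begin{itemize}
\item If $x\in\cE(K_t)\setminus\cE(\{0,z\})$, then $x$ and $x+z$ are both in $D$, and one of them is within distance $\sigma$ of $D^c$. So $x\in T\cup(T-z)$.
\item If $x\in\cE(\{0,z\})\setminus\cE(K_t)$, then $x+X_t\in D$ and $x+z\notin D$. So $x\in T-X_t$.
\end{itemize}
Thus $|V(K_t)-g(z)|\le2|T|\le2c_1\sigma$ by \eqref{e:strip}, which proves \eqref{e:onejump}.

By (F1),
\[
\E[G]=t\int_{B_\eps^c}g(z)J(\mathrm{d}z),\qquad
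\E[\sigma]=t\int_{B_\eps}|z|J(\mathrm{d}z),\qquad
\E[N(N-1)]=t^2J(B_\eps^c)^2 .
\]
Taking expectations in \eqref{e:onejump} and using \eqref{e:fubini}, we obtain
\[
\bigg|\frac{|D|-Q_D^X(t)}{t}-\int_{B_\eps^c}g(z)J(\mathrm{d}z)\bigg|
\le2c_1\int_{B_\eps}|z|J(\mathrm{d}z)+t\,|D|\,J(B_\eps^c)^2 .
\]
Let $t\to0$ and then $\eps\to0$. In view of \eqref{e:per}, this proves (2).
\end{proof}

\section{Examples}\label{s:examples}

The proof of Theorem \ref{thm:main} is complete. We now show that it also covers L\'evy measures without a density and domains with corners. An open set is \emph{Lipschitz} if \eqref{e:chart} holds with Lipschitz functions $\phi$. Its normal $\nu$ is then defined $S$-almost everywhere.

\begin{prop}\label{p:lip}
The two displayed limits in Theorem \ref{thm:main} hold for every symmetric L\'evy process of the corresponding variation type and every nonempty bounded Lipschitz open set $D$.
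\end{prop}

\begin{proof}
In the proof of Lemma \ref{l:geom}, only \eqref{e:taylor} needs more than Lipschitz regularity. At points where $\phi$ is differentiable, replace it by
\[
|\ell(u)-h_K(n(u))|\le\rho\,\omega(u,\rho),\qquad
\omega(u,r)=\sup_{0<|v|\le r}\frac{|\phi(u+v)-\phi(u)-\la\nabla\phi(u),v\ra|}{|v|}.
\]
By Rademacher's theorem and bounded convergence, $\int_{|u|<R/2}\omega(u,r)\ud u\to0$ as $r\to0$. Hence $V(K)-W(K)=o(\rho(K))$ as $\rho(K)\to0$, uniformly in $K$. Since $V$ and $W$ are bounded, for each $\eta>0$ there is $c_\eta$ such that
\begin{equation}\label{e:lip}
|V(K)-W(K)|\le\eta\,(\rho(K)\wedge1)+c_\eta\,(\rho(K)^2\wedge1)\qquad\text{for all }K.
\end{equation}
This implies \eqref{e:strip}, so the proof of (2) applies unchanged.

For (1), let $e$ be a unit vector and $f(x)=\la x,e\ra-\min_{\overline D}\la\cdot,e\ra$. The divergence theorem for the field $fe$ gives
\[
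|D|=\int_{\partial D}f\,\la e,\nu\ra\ud S\le\diam(D)\int_{\partial D}\la e,\nu\ra^+\ud S .
\]
If $z=|z|e\in K$, then $h_K(\nu)\wedge1\ge(|z|\wedge1)\la e,\nu\ra^+$. Therefore $W(K)\ge c_0(\rho(K)\wedge1)$, where $c_0=|D|/\diam(D)$. In particular $m(t)\ge c_0\,\E[|X_t|\wedge1]$, and $m(t)/t\to\infty$ by Lemma \ref{l:var}. Moreover, \eqref{e:fubini}, \eqref{e:lip} and Lemma \ref{l:doob} give
\[
\big|\,|D|-Q_D^X(t)-m(t)\big|\le\frac{\eta}{c_0}\,m(t)+c_\eta\,c\,t .
\]
Divide by $m(t)$, and let $t\to0$ and then $\eta\to0$.
\end{proof}

\begin{example}[Isotropic processes]
If $X$ is isotropic, all the projections $X^\nu$ have the same law. When $X$ has unbounded variation and $D$ is a bounded Lipschitz open set, Proposition \ref{p:lip} gives
\[
\lim_{t\to0}\frac{|D|-Q_D^X(t)}{\E[\overline{X^{e_1}}_t\wedge1]}=S(\partial D).
\]
This includes Brownian motion in bounded $C^{1,\kappa}$ open sets with $0<\kappa<1$, a case listed as open in \cite{Sar}.
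\end{example}

\begin{example}[Independent stable coordinates]
Let $X$ be as in Example \ref{ex:stable}. It has unbounded variation, and its L\'evy measure is carried by the coordinate axes, so \textbf{(A)} fails. Comparing characteristic exponents shows that $X^\nu$ has the law of $\|\nu\|_{\ell^\alpha}Y$. By scaling and monotone convergence,
\[
t^{-1/\alpha}m(t)
=\int_{\partial D}\E\Big[\Big(\|\nu\|_{\ell^\alpha}\sup_{s\le1}Y_s\Big)\wedge t^{-1/\alpha}\Big]\ud S
\longrightarrow\E\Big[\sup_{s\le1}Y_s\Big]\int_{\partial D}\|\nu\|_{\ell^\alpha}\ud S .
\]
The limit is finite because $\alpha>1$. Proposition \ref{p:lip} now gives the formula in Example \ref{ex:stable}.
\end{example}

\end{document}
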